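\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[No pattern formation with local sensing: a short proof]{A short proof of the absence of patterns in a quasilinear chemotaxis model with local sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lauren\c{c}ot \& Trescases proved that weak solutions to a quasilinear chemotaxis model with local sensing become spatially homogeneous when the product $\phi\gamma$ of the diffusion rate and the motility is non-decreasing. A shorter proof is given here. It keeps their Liapunov functional, but uses only one term of its dissipation and replaces the study of cluster points by a pointwise inequality and Duhamel's formula. The additional technical assumptions on $\phi$, $\gamma$, and the initial concentration are no longer needed, and all estimates are justified at the level of weak solutions.
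\end{abstract}

\maketitle

\section{Introduction}\label{sec.int}

Let $\Omega\subset\mathbb{R}^n$, $n\ge1$, be a smooth bounded domain with outer unit normal $\mathbf{n}$. In \cite{LT}, Lauren\c{c}ot \& Trescases investigate the large time behaviour of the system
\begin{subequations}\label{ks}
\begin{align}
&\partial_t u=\Delta\big(\phi(u)\gamma(v)\big) &&\text{in }(0,\infty)\times\Omega,\\
&\partial_t v=\Delta v-v+u &&\text{in }(0,\infty)\times\Omega,\\
&\nabla\big(\phi(u)\gamma(v)\big)\cdot\mathbf{n}=\nabla v\cdot\mathbf{n}=0 &&\text{on }(0,\infty)\times\partial\Omega,\\
&(u,v)(0)=(u^{in},v^{in}) &&\text{in }\Omega.
\end{align}
\end{subequations}
This is a model of Keller--Segel type \cite{KS} for cells with density $u\ge0$, whose motility $\gamma$ depends on the local concentration $v\ge0$ of a signal that they produce. The motivating example, due to Choi \& Kim \cite{CK}, is
\begin{equation}\label{model}
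\phi(s)=s^m,\qquad \gamma(s)=a+\frac{b}{(s+s_0)^k},\qquad m,b,k>0,\quad a,s_0\ge0.
\end{equation}
The linear stability analysis and the simulations in \cite{CK} relate patterns to the set of densities at which $(\phi\gamma)'<0$, and suggest that none occurs when this set is empty. The main theorem of \cite{LT} confirms this prediction. We prove it in the following form, where
\[
M:=\frac1{|\Omega|}\int_\Omega u^{in}\dd x .
\]

\begin{theorem}\label{thm0}
Let $\phi$ and $\gamma$ be given by~\eqref{model}, with $(\phi\gamma)'\ge0$ on $(0,\infty)$. Then every weak solution to~\eqref{ks} in the sense of Definition~\ref{def} satisfies
\begin{equation}\label{cv}
\lim_{t\to\infty}\|v(t)-M\|_q=\lim_{t\to\infty}\int_t^{t+1}\|u(\tau)-M\|_p^p\dd\tau=0
\end{equation}
whenever
\[
1\le q<\max\{2,m+1-k\},\qquad 1\le p<2,\qquad p\le\max\left\{1,\frac{2(m+1)}{k+2}\right\}.
\]
\end{theorem}

Theorem~\ref{thm0} contains \cite[Theorem~1.1]{LT}, with all the exponents that the proof in \cite{LT} provides. It is assumed there, in addition, that $v^{in}\in C(\overline\Omega)$ and that either $\inf v^{in}>0$, or $s_0>0$ and $m\ge k/2$. Earlier convergence results concern $\phi=\mathrm{id}$: see \cite{AY} for the parabolic-elliptic system and \cite[Theorem~1.5]{DLTW} for the fully parabolic one.

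Our starting point is the functional discovered in \cite[Lemma~3.2]{LT}. Let $\langle\cdot\rangle$ be the mean value, $\|\cdot\|_*$ the homogeneous $(H^1)'$-seminorm, and $\Psi$ the primitive of $\phi\gamma$ vanishing at zero. Set
\begin{align}
\mathcal{L}&:=\frac12\|u-v\|_*^2+\frac12\|v-\langle v\rangle\|_2^2+\|\Psi(v)\|_1,\label{L}\\
D&:=\gamma(v)\big(\phi(u)-\phi(v)\big)(u-v)\ge0.\label{D}
\end{align}
When $(\phi\gamma)'\ge0$, smooth solutions satisfy
\begin{equation}\label{formal}
\frac{\mathrm{d}\mathcal{L}}{\mathrm{d}t}+\int_\Omega D\dd x\le\big(M-\langle v^{in}\rangle\big)e^{-t}\int_\Omega\phi(u)\gamma(v)\dd x .
\end{equation}
In \cite{LT}, the two possible signs of the right-hand side are treated separately, the positive one by a second functional and Gronwall's lemma. Convergence is then derived from a compactness analysis of $v$ and of two auxiliary potentials. The cluster points are identified in three settings, each with its own hypotheses. We replace these steps by three observations.
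\begin{enumerate}
\item[(i)] The integral of $\phi(u)\gamma(v)$ over $(0,t)\times\Omega$ grows at most linearly in $t$. The right-hand side of~\eqref{formal} is therefore integrable, whatever its sign.
\item[(ii)] The term $D$ controls the \emph{negative} part of $u-v$ under no quantitative assumption on $\phi$ or $\gamma$, because $0\le u\le v$ on the relevant set and $v$ is bounded in $L^2(\Omega)$. The positive part then needs no estimate, since $\langle u-v\rangle\to0$. This is the device behind Scheff\'e's lemma \cite{Sc}.
\item[(iii)] Consequently, $v$ solves a heat equation whose source $u-v$ vanishes for large times, and Duhamel's formula gives its convergence.
\end{enumerate}

Section~\ref{sec.mr} states the results for general $\phi$ and $\gamma$. Section~\ref{sec.tie} contains~(i) and a proof of the integrated form of~\eqref{formal}. The latter is obtained in \cite{LT} by direct differentiation. As the definition of weak solutions does not include the integrability of $D$, we supply the approximation argument as well. Steps~(ii) and~(iii) are carried out in Section~\ref{sec.ltb}, and Theorem~\ref{thm0} is deduced in Section~\ref{sec.app}. No result of \cite{LT} is used in the proofs.

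\section{Main results}\label{sec.mr}

Our standing assumptions are
\begin{equation}\label{hyp}
\begin{gathered}
\phi\in C([0,\infty))\cap C^1((0,\infty))\ \text{ is non-negative and strictly increasing},\\
\gamma\in C^1((0,\infty))\ \text{ is positive},\qquad (\phi\gamma)'\ge0\ \text{ on }(0,\infty).
\end{gathered}
\end{equation}
The value assigned to $\gamma(0)$ plays no role. We put
\[
f:=\phi\gamma,\qquad \Psi(s):=\int_0^s f(r)\dd r,\quad s\ge0,
\]
the integral being finite since $f$ is positive and non-decreasing. The notion of solution is that of \cite[Definition~2.1]{LT}, with a misprint in the sign of the initial terms corrected.

\begin{definition}[weak solution]\label{def}
Let $u^{in}\in L^1(\Omega)\cap H^1(\Omega)'$ and $v^{in}\in L^2(\Omega)$ be non-negative, with $\Psi(v^{in})\in L^1(\Omega)$. A pair $(u,v)$ of non-negative functions is a weak solution to~\eqref{ks} if, for each $T>0$,
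\begin{gather*}
u\in L^\infty\big(0,T;L^1(\Omega)\cap H^1(\Omega)'\big),\qquad v\in L^\infty(0,T;L^2(\Omega))\cap H^1(0,T;H^1(\Omega)'),\\
\phi(u)\gamma(v)\in L^1((0,T)\times\Omega),\qquad \Psi(v)\in L^\infty(0,T;L^1(\Omega)),
\end{gather*}
and if
\begin{align*}
\int_0^\infty\!\!\int_\Omega\big[u\,\partial_t\varphi+\phi(u)\gamma(v)\Delta\varphi\big]\dd x\dd t&=-\int_\Omega u^{in}\varphi(0)\dd x,\\
\int_0^\infty\!\!\int_\Omega\big[v\,\partial_t\varphi+v\Delta\varphi+(u-v)\varphi\big]\dd x\dd t&=-\int_\Omega v^{in}\varphi(0)\dd x
\end{align*}
for every $\varphi\in C_c^2([0,\infty)\times\overline\Omega)$ whose normal derivative vanishes on $\partial\Omega$.
\end{definition}

As in \cite{LT}, existence is not addressed. Monotonicity alone suffices for convergence.

\begin{theorem}[convergence]\label{thm1}
Assume~\eqref{hyp} and let $(u,v)$ be a weak solution to~\eqref{ks} with $M>0$. Then~\eqref{cv} holds for $p=1$ and all $q\in[1,2)$.
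\end{theorem}

An algebraic lower bound improves the integrability in the convergence of $u$.

\begin{theorem}[improved convergence]\label{thm2}
In the setting of Theorem~\ref{thm1}, suppose that there are positive constants $K$, $m$, and $k$ such that
\begin{equation}\label{alg}
\gamma(s)\big(\phi(r)-\phi(s)\big)\ge K\frac{(r-s)^m}{(1+s)^k},\qquad r\ge2s>0.
\end{equation}
Then~\eqref{cv} also holds for all $p\in(1,2)$ with $p\le 2(m+1)/(k+2)$.
\end{theorem}

\begin{remark}
These statements contain the three general theorems of \cite{LT}. Theorem~\ref{thm1} covers \cite[Theorem~2.4]{LT}, and the hypotheses of \cite[Theorem~2.7]{LT} imply~\eqref{alg} with the same $m$ and $k$. The remaining assertion of \cite[Theorem~2.2]{LT} is that $\int_t^{t+1}(u-M)\dd\tau$ tends to zero weakly in $H^1(\Omega)'$. It follows from Theorem~\ref{thm1}, the bound on $\|u\|_*$ in Proposition~\ref{prop}, and the density of smooth functions in $H^1(\Omega)$.
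\end{remark}

\paragraph{\bf Notation}
Let $(e_j)_{j\ge0}$ be an orthonormal basis of $L^2(\Omega)$ made of Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. For $g$ in $L^1(\Omega)$ or $H^1(\Omega)'$, we write $g_j$ for its pairing with $e_j$ and $\langle g\rangle$ for its mean value. On $H^1(\Omega)'$ we set
\[
(g,h)_*:=\sum_{j\ge1}\frac{g_jh_j}{\lambda_j},\qquad \|g\|_*^2:=(g,g)_*,
\]
so that $\|g\|_*+|\langle g\rangle|$ is an equivalent norm on this space. If $g\in C^2(\overline\Omega)$ satisfies the Neumann condition and $h\in L^2(\Omega)$, then
\begin{equation}\label{ibp}
(\Delta g,h)_*=-\int_\Omega g\,\big(h-\langle h\rangle\big)\dd x .
\end{equation}

We use the following standard properties of the Neumann heat semigroup $S(t)$, see \cite{Da} and \cite[Lemma~1.3]{Wi}. It is symmetric, preserves non-negativity and constants, and is a strongly continuous semigroup of contractions on $L^1(\Omega)$ and on $H^1(\Omega)'$. For $t>0$, it maps both spaces boundedly into the functions in $C^2(\overline\Omega)$ satisfying the Neumann condition. Finally, there is $C_\Omega>0$ such that
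\begin{equation}\label{heat}
\|S(t)g-\langle g\rangle\|_\infty\le C_\Omega e^{-\lambda_1t}\|g\|_1,\qquad t\ge1,\quad g\in L^1(\Omega).
\end{equation}
The letter $C$ denotes constants which may depend on the solution but not on time, and $r_\pm:=\max\{\pm r,0\}$.

\section{Time-independent estimates}\label{sec.tie}

Assume~\eqref{hyp}, fix a weak solution $(u,v)$, and set
\[
w:=\phi(u)\gamma(v),\qquad z:=u-v,\qquad\text{so that}\qquad D=\big(w-f(v)\big)z .
\]
Taking $\varphi(t,x)=\chi(t)e_j(x)$ in Definition~\ref{def} gives
\begin{equation}\label{ode}
u_j'=-\lambda_jw_j,\qquad v_j'+\lambda_jv_j=z_j,\qquad j\ge0.
\end{equation}
In particular, we may take $u$ and $v$ weakly continuous in time, with values in $H^1(\Omega)'$ and $L^2(\Omega)$, respectively. We begin with the consequences of the linear equation for~$v$.

\begin{lemma}\label{lem1}
For $t\ge s\ge0$,
\begin{gather}
\langle u(t)\rangle=M,\qquad\langle z(t)\rangle=\big(M-\langle v^{in}\rangle\big)e^{-t},\label{mean}\\
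v(t)=S(t-s)v(s)+\int_s^tS(t-\tau)z(\tau)\dd\tau,\label{duh}\\
v(t)\ge e^{s-t}S(t-s)v(s).\label{super}
\end{gather}
If $M>0$, then there are $v_*>0$ and $t_0\ge1$ such that $v(t)\ge v_*$ for all $t\ge t_0$ and $\Psi(v(t_0))\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
Solving~\eqref{ode} yields~\eqref{mean} and~\eqref{duh}, as well as
\begin{equation}\label{duh2}
v(t)=e^{s-t}S(t-s)v(s)+\int_s^te^{\tau-t}S(t-\tau)u(\tau)\dd\tau ,
\end{equation}
which implies~\eqref{super}. By~\eqref{heat}, there is $T\ge1$ such that $S(T)g\ge\langle g\rangle/2$ for all non-negative $g\in L^1(\Omega)$. Hence $v(t)\ge e^{-T}\langle v(t-T)\rangle/2$ for $t\ge T$. Since $\langle v(t)\rangle\to M$, we may take $v_*=Me^{-T}/4$ and almost any sufficiently large $t_0$.
\end{proof}

Lower bounds of this kind are well known, see \cite[Lemma~2.6]{Fu}. Until the end of Section~\ref{sec.ltb} we suppose that $M>0$, and we write $\int_{Q_t}$ for the integral over $Q_t:=(t_0,t)\times\Omega$.

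The next lemma is a duality estimate, in the tradition of \cite{PS}. Its case $\sigma=0$ corresponds to \cite[Lemma~3.1]{LT}. In the proof, $v$ is delayed as well as smoothed, so that~\eqref{super} gives the regularization error a sign.

\begin{lemma}\label{lem2}
Let $\sigma\in\{0,1\}$, $h:=u-\sigma v$, and $t>t_0$. Then
\begin{equation}\label{dual}
\frac{\|h(t)\|_*^2}2+\int_{Q_t}wu\le\frac{\|h(t_0)\|_*^2}2+\int_{Q_t}\sigma wv+\int_{t_0}^t\Big[\langle h\rangle\|w\|_1-\sigma(\partial_tv,h)_*\Big]\dd\tau ,
\end{equation}
where the integrals over $Q_t$ are allowed to be infinite. In particular, the choice $\sigma=0$ shows that $wu\in L^1(Q_t)$.
\end{lemma}

\begin{proof}
For $\eps\in(0,1/2)$ and $\tau\in[t_0,t]$, define
\[
y_\eps(\tau):=\sigma e^{-2\eps}S(\eps)v(\tau-2\eps),\qquad h_\eps:=S(\eps)u-y_\eps .
\]
By~\eqref{ode}, $h_\eps\in W^{1,1}(t_0,t;L^2(\Omega))$ and $\partial_th_\eps=\Delta S(\eps)w-\partial_ty_\eps$. We take the $(\cdot,\cdot)_*$-product with $h_\eps$ and use~\eqref{ibp} and the symmetry of $S(\eps)$ to find
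\[
\frac12\frac{\mathrm{d}}{\mathrm{d}\tau}\|h_\eps\|_*^2+\int_\Omega\big(S(\eps)w\big)\big(S(\eps)u\big)\dd x=\int_\Omega w\,S(\eps)y_\eps\dd x+\langle h_\eps\rangle\|w\|_1-(\partial_ty_\eps,h_\eps)_* .
\]
According to~\eqref{super}, $S(\eps)y_\eps\le\sigma v$. We insert this bound, integrate over $(t_0,t)$, and let $\eps\to0$. The strong continuity of $S$ and of time translations gives $y_\eps\to\sigma v$ in $H^1(t_0,t;H^1(\Omega)')$. Thus $h_\eps\to h$ in $L^2(t_0,t;H^1(\Omega)')$, $h_\eps(\tau)\to h(\tau)$ in $H^1(\Omega)'$ for each $\tau$, and $\langle h_\eps\rangle\to\langle h\rangle$ uniformly. This takes care of all terms but the second one on the left. Fatou's lemma applies to that term, because $S(\eps)w$ and $S(\eps)u$ are non-negative and converge in $L^1(Q_t)$ to $w$ and $u$.
\end{proof}

The monotonicity of $f=\phi\gamma$ enters through the usual convexity inequality for the heat equation.

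\begin{lemma}\label{lem3}
For $t>t_0$, the functions $wv$ and $D$ belong to $L^1(Q_t)$, and
\begin{equation}\label{conv}
\|\Psi(v(t))\|_1+\int_{Q_t}D\le\|\Psi(v(t_0))\|_1+\int_{Q_t}w(u-v).
\end{equation}
\end{lemma}

\begin{proof}
For $N\ge1$, let $f_N(s):=f(\min\{s,N\})$ and $\Psi_N(s):=\int_0^sf_N(r)\dd r$. On $[v_*,\infty)$, the function $f_N$ is bounded, Lipschitz continuous, and non-decreasing. Since $v_\eps:=S(\eps)v\ge v_*$ solves $\partial_tv_\eps=\Delta v_\eps+S(\eps)z$, an integration by parts gives
\[
\frac{\mathrm{d}}{\mathrm{d}\tau}\int_\Omega\Psi_N(v_\eps)\dd x\le\int_\Omega f_N(v_\eps)\,S(\eps)z\dd x .
\]
We integrate in time and let $\eps\to0$, using that $S(\eps)z\to z$ in $L^1(Q_t)$ and that $f_N$ is bounded. Then we split $z=z_+-z_-$ and let $N\to\infty$ by monotone convergence:
\[
\|\Psi(v(t))\|_1+\int_{Q_t}f(v)z_-\le\|\Psi(v(t_0))\|_1+\int_{Q_t}f(v)z_+ .
\]
As $\phi$ is increasing, $f(v)z_+\le wz_+\le wu$ and $wz_-\le f(v)z_-$. Since $wu\in L^1(Q_t)$, both $f(v)z$ and $wz$ are integrable, and so are $wv=wu-wz$ and $D=wz-f(v)z$. The last identity turns the above inequality into~\eqref{conv}.
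\end{proof}

We now combine the two lemmas twice, first with $\sigma=0$ and then with $\sigma=1$.

\begin{proposition}\label{prop}
There holds
\begin{equation}\label{bound}
\sup_{t\ge t_0}\Big\{\|u(t)\|_*+\|v(t)\|_2+\|\Psi(v(t))\|_1\Big\}+\int_{t_0}^\infty\|D(\tau)\|_1\dd\tau<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $W(t):=\int_{Q_t}w$. By~\eqref{dual} with $\sigma=0$ and by~\eqref{conv},
\[
\int_{Q_t}wu\le C+MW(t),\qquad\int_{Q_t}wv\le C+\int_{Q_t}wu .
\]
Since $v\ge v_*$ in $Q_t$, the continuity of $\phi$ and $\gamma$ bounds $w$ on the set where $u+v\le2M+1$. Hence $(2M+1)w\le w(u+v)+C$, and
\[
(2M+1)W(t)\le\int_{Q_t}w(u+v)+Ct\le2MW(t)+C(1+t).
\]
Thus $W(t)\le C(1+t)$, and~\eqref{mean} and Fubini's theorem give
\begin{equation}\label{error}
\int_{t_0}^\infty|\langle z\rangle|\,\|w\|_1\dd\tau\le C\int_{t_0}^\infty e^{-\tau}W'(\tau)\dd\tau=C\int_{t_0}^\infty e^{-\tau}W(\tau)\dd\tau<\infty .
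\end{equation}

Next, \eqref{ode} implies $v_j'z_j/\lambda_j\ge v_jv_j'$ for $j\ge1$. Integrating in time and summing over $j\ge1$, we get
\[
\int_{t_0}^t(\partial_tv,z)_*\dd\tau\ge\frac12\|v(t)-\langle v(t)\rangle\|_2^2-\frac12\|v(t_0)-\langle v(t_0)\rangle\|_2^2 .
\]
We use this in~\eqref{dual} with $\sigma=1$ and add~\eqref{conv}. The finite integrals of $wu$ and $wv$ cancel, and, with $\mathcal{L}$ defined in~\eqref{L}, we are left with
\[
\mathcal{L}(t)+\int_{Q_t}D\le\mathcal{L}(t_0)+\int_{t_0}^t\langle z\rangle\|w\|_1\dd\tau .
\]
The right-hand side is bounded by~\eqref{error}. Since $\langle v\rangle$ is bounded and $\|u\|_*\le\|z\|_*+C\|v\|_2$, the estimate~\eqref{bound} follows.
\end{proof}

\section{Large time behaviour}\label{sec.ltb}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For each $\delta\in(0,1)$, there is $C_\delta>0$ such that
\begin{equation}\label{key}
z_-\le\delta+\delta v^2+C_\delta D\quad\text{ in }(t_0,\infty)\times\Omega .
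\end{equation}
Indeed, this is clear if $z_-\le\delta$, and also if $v\ge1/\delta$, since then $z_-\le v\le\delta v^2$. In the remaining case, $z_-\le1/\delta$ and $(u,v)$ lies in the compact set
\[
\{(r,s)\ :\ 0\le r\le s-\delta,\ s\le1/\delta\},
\]
on which the continuous function $\gamma(s)(\phi(r)-\phi(s))(r-s)$ has a positive minimum.

Because $|z|=z+2z_-$, we deduce from~\eqref{mean}, \eqref{bound}, and~\eqref{key} that
\[
\int_t^{t+1}\|z\|_1\dd\tau\le Ce^{-t}+C\delta+2C_\delta\int_t^{t+1}\|D\|_1\dd\tau,\qquad t\ge t_0,
\]
with $C$ independent of $\delta$. The last integral tends to zero by~\eqref{bound}. Letting $t\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{zcv}
\lim_{t\to\infty}\int_t^{t+1}\|z\|_1\dd\tau=0 .
\end{equation}

Now fix $T\ge1$. By~\eqref{duh}, \eqref{heat}, and the contraction property in $L^1(\Omega)$,
\[
\big\|v(t+T)-\langle v(t)\rangle\big\|_1\le C_\Omega|\Omega|e^{-\lambda_1T}\|v(t)\|_1+\int_t^{t+T}\|z\|_1\dd\tau .
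\]
Since $\langle v(t)\rangle\to M$, it follows from~\eqref{zcv} that
\[
\limsup_{t\to\infty}\|v(t)-M\|_1\le C_\Omega|\Omega|^2Me^{-\lambda_1T}.
\]
As $T$ is arbitrary, $v(t)\to M$ in $L^1(\Omega)$. Interpolation with the $L^2$-bound in~\eqref{bound} extends this to $L^q(\Omega)$ for $q\in[1,2)$. The convergence of $u=z+v$ then follows from~\eqref{zcv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\theta:=p/(m+1)$. Then $\theta\le2/(k+2)<1$, so that $k\theta\le2(1-\theta)$. Where $u\ge2v$, the assumption~\eqref{alg} gives $K|z|^{m+1}\le D(1+v)^k$, and we raise this to the power $\theta$, as in the proof of \cite[Theorem~2.7]{LT}. Where $u<2v$, we simply use $|z|\le v$. Altogether,
\[
|z|^p\le K^{-\theta}D^\theta(1+v)^{2(1-\theta)}+|z|^{2-p}v^{2(p-1)} .
\]
H\"older's inequality and the $L^2$-bound on $v$ yield
\[
\int_t^{t+1}\|z\|_p^p\dd\tau\le C\left(\int_t^{t+1}\|D\|_1\dd\tau\right)^{\theta}+C\left(\int_t^{t+1}\|z\|_1\dd\tau\right)^{2-p},\qquad t\ge t_0 .
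\]
The right-hand side tends to zero by~\eqref{bound} and~\eqref{zcv}. Since $v(t)\to M$ in $L^p(\Omega)$ by Theorem~\ref{thm1}, the proof is complete.
\end{proof}

\section{Application to $\phi$ and $\gamma$ satisfying~\eqref{model}}\label{sec.app}

\begin{proof}[Proof of Theorem~\ref{thm0}]
The functions~\eqref{model} satisfy~\eqref{hyp}, also when $s_0=0$. If $M=0$, then $u\equiv0$, and $v(t)=e^{-t}S(t)v^{in}$ tends to zero uniformly by~\eqref{duh2} and~\eqref{heat}. Suppose that $M>0$ and put $c:=b(1+s_0)^{-k}$. For $r\ge2s>0$,
\[
r^m-s^m\ge(1-2^{-m})(r-s)^m,\qquad\gamma(s)\ge c\,(1+s)^{-k},
\]
so that~\eqref{alg} holds. Theorems~\ref{thm1} and~\ref{thm2} give~\eqref{cv} for $q\in[1,2)$ and for the stated values of $p$.

For $m>k+1$, we conclude as in \cite[Section~5]{LT}. We have $f(s)\ge c\,s^{m-k}$ for $s\ge1$, whence $s^{m+1-k}\le C(1+\Psi(s))$ for $s\ge0$. By~\eqref{bound}, $\{v(t):t\ge t_0\}$ is bounded in $L^{m+1-k}(\Omega)$, and interpolation gives $v(t)\to M$ in $L^q(\Omega)$ for all $q\in[1,m+1-k)$.
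\end{proof}

The discussion that ends \cite{LT} leaves aside one family of functions~\eqref{model} with $(\phi\gamma)'\ge0$, namely those for which $m<k/2$ and $\phi\gamma$ has a critical point, when $v^{in}$ is allowed to vanish. Theorem~\ref{thm0} includes this family, so the prediction of \cite{CK} holds for all weak solutions whenever $\phi\gamma$ is non-decreasing. The other question raised in \cite{LT} concerns a non-monotone $\phi\gamma$ with $(\phi\gamma)'(M)\ge0$. Our argument does not reach it, because Lemma~\ref{lem3} requires monotonicity on the whole range of~$v$.

\end{document}
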